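\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\res}{\upharpoonright}
\newcommand{\up}{{\uparrow}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Ramsey theory of finite Heyting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Ramsey problem for finite Heyting algebras, which was left open by Yamamoto. We show that:
\begin{enumerate}
\item[---] every finite Heyting algebra has finite Ramsey degree, given by an explicit formula,

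\item[---] the automorphism group of the Fra{\"\i}ss{\'e} limit of these algebras has a metrizable universal minimal flow, which we describe, and

\item[---] no expansion of the class by finitely many relations has the Ramsey property.
\end{enumerate}
These results come from a dual Ramsey theorem for open maps between finite posets. We prove it by composing pigeonhole principles for truncations, following Solecki's method.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An {\bf $r$-coloring} is a function with values in a fixed set of size $r$. For Heyting algebras $A$ and $B$, let ${\rm Emb}(A,B)$ be the set of embeddings of $A$ into $B$. The {\bf Ramsey degree} of a finite Heyting algebra $A$, written
\[
{\rm rd}(A),
\]
is the least $t$ with the following property. For each finite Heyting algebra $B$ and each $r$, there is a finite Heyting algebra $C$ such that every $r$-coloring of ${\rm Emb}(A,C)$ takes at most $t$ values on $g\circ {\rm Emb}(A,B)$, for some $g\in {\rm Emb}(B,C)$. The degree is $\infty$ if there is no such $t$.

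Finite Heyting algebras have the amalgamation property \cite{Mak}, so they have a Fra{\"\i}ss{\'e} limit $\mathbb L$. By \cite{KPT} and \cite{Zuc}, their Ramsey degrees are all finite exactly when the universal minimal flow of ${\rm Aut}({\mathbb L})$ is metrizable. Yamamoto studied this group in \cite{Yam} and \cite{Yam2}, and proved, among other things, that it is neither amenable nor Roelcke precompact. His work leaves open whether the universal minimal flow is metrizable, and whether finite Heyting algebras can be expanded by linear orders to a Ramsey class.

The neighboring classes are well understood. Boolean algebras are covered by the Graham--Rothschild theorem \cite{GR}, and distributive lattices were treated by Kechris and Soki{\'c} \cite{KS}. By duality, these results concern surjections between sets and monotone surjections between posets. Dual Ramsey theorems are also known for trees \cite{Solt} and for relational structures \cite{DM}. Embeddings of Heyting algebras, however, are dual to {\em open} surjections between posets. Openness demands surjectivity above every point, and the theorems just listed do not produce such maps. Nor is finiteness of Ramsey degrees automatic for amalgamation classes; see \cite{BHJN} for recent counterexamples.

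We answer both questions and compute the degrees. For a finite poset $P$, let $\max P$ be its set of maximal points and let $H(P)$ be the Heyting algebra of its upward closed subsets. Every finite Heyting algebra has this form. For $p\in P$, put $U_p=\{ p'\in P\mid p'>p\}$. Let $e(P)$ be $|\max P|!$ times the number of linear extensions of $P\setminus \max P$, and define recursively
\begin{equation}\label{E:t}
t(\emptyset)=1\;\hbox{ and }\; t(P) = e(P)\prod_{p\in P} t(U_p).
\end{equation}
Our results are as follows.
\begin{enumerate}
\item[---] ${\rm rd}(H(P)) = t(P)$ for each non-empty finite poset $P$ (Theorem~\ref{T:deg}).

\item[---] The universal minimal flow of ${\rm Aut}({\mathbb L})$ is an explicit inverse limit of countably many finite sets, so it is metrizable (Theorem~\ref{T:umf}).

\item[---] No expansion by finitely many relations, in particular, none by a linear order, is a Ramsey class (Theorem~\ref{T:nofin}). The reason is that some algebras with $n+4$ elements have Ramsey degree $2^{2^n}$.
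\end{enumerate}

The method is that of Solecki \cite{Sol2}, which builds on \cite{Sol}. He obtains Ramsey theorems by composing instances of a pigeonhole principle, condition (P), saying that a coloring can be made to depend only on a truncation of the colored morphism. He verifies (P) by treating the fibers of the truncation one after another. We use both ideas. Our truncations cut a surjection at the first occurrence of a value, as is done for rigid surjections in \cite{Sol}.

Two features of open maps call for additional arguments. First, a coloring can inspect the part of a map lying above the first occurrence of a value, then look at first occurrences inside that part, and so on. We record this information in what we call nested orders, and we handle it by a second induction. Second, the constants supplied by a Hales--Jewett type theorem are now open maps, and they need not lift through a given open surjection. We lift them along a finite tower of fiber products, with one level for each fiber of the truncation. The only Ramsey theorem we quote is the Carlson--Simpson lemma \cite{CS}.

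We fix some conventions. Posets are finite, Heyting algebras satisfy $0\not=1$, and $[n]=\{1,\dots,n\}$. An {\bf upset} is an upward closed set, and $\up p = U_p\cup\{p\}$. We often write $fg$ for $f\circ g$.

\section{Nested orders and condition (P)}

\subsection{Open maps}

A map $f\colon Q\to P$ between posets is {\bf open} if
\[
f(\up q) = \up f(q),\;\hbox{ for all } q\in Q.
\]
Such maps are also called p-morphisms. Equivalently, $f$ is monotone, and each $p\geq f(q)$ is the image of some $q'\geq q$. For non-empty $P$ and $Q$, the assignment $f\mapsto (V\mapsto f^{-1}(V))$ is a bijection from the set of open surjections $Q\to P$ onto ${\rm Emb}(H(P),H(Q))$; see \cite{Esa}.

Open maps send upsets to upsets and maximal points to maximal points. They are closed under composition and under restriction to upsets. A constant map whose value is maximal is open.

\subsection{Definition of nested orders}

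An {\bf enumeration} of a poset $P$ is a listing $p_1,\dots,p_n$ of its points such that each initial segment
\[
P_i=\{p_1,\dots,p_i\}
\]
is an upset. So larger points come earlier.

\begin{definition}
A {\bf nested order} $\sigma$ on $P$ consists of an enumeration of $P$ and, for each $p\in P$, a nested order $\sigma_p$ on $U_p$. It is {\bf normal} if the enumeration lists the maximal points before all the others and each $\sigma_p$ is normal.
\end{definition}

This is a recursion on $|P|$, and the empty poset has exactly one nested order. No agreement is required between $\sigma_p$ and the enumeration of $P$. By \eqref{E:t}, there are exactly $t(P)$ normal nested orders on $P$.

Let $f\colon Q\to P$ be an open surjection, and let $\tau$ be a nested order on $Q$. For $p\in P$, let $\hat p$ be the first point of $f^{-1}(p)$. The points of $U_{\hat p}$ come before $\hat p$, so none of them is sent to $p$. Thus, $f$ restricts to an open surjection $U_{\hat p}\to U_p$. In particular, $\hat p$ is maximal if and only if $p$ is. Define a nested order $f_*\tau$ on $P$ by the following rules:
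\begin{enumerate}
\item[---] the points $p$ are listed in the order in which the points $\hat p$ are listed;

\item[---] $(f_*\tau)_p = (f\res U_{\hat p})_*\tau_{\hat p}$.
\end{enumerate}
The first rule gives an enumeration since $f$ sends upsets to upsets.

We work in the category whose objects are pairs $\bP=(P,\sigma)$, with $\sigma$ a nested order on $P$. For $\bQ=(Q,\tau)$, the set $\hom(\bQ,\bP)$ of {\bf morphisms} consists of the open surjections $f\colon Q\to P$ with $f_*\tau=\sigma$. We write $\bU_p$ for $(U_p,\sigma_p)$.

\begin{lemma}\label{L:bas}
\begin{enumerate}
\item[(i)] We have $(fg)_*\rho = f_*(g_*\rho)$. If $\tau$ is normal, then so is $f_*\tau$.

\item[(ii)] If $f\colon Q\to P$ is an open surjection, then each nested order on $P$ is of the form $f_*\tau$.

\item[(iii)] Given finitely many non-empty objects, there is a non-empty object with a morphism to each of them.
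\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first $fg$-preimage of $p$ is the first $g$-preimage of the first $f$-preimage of $p$. Also, $\hat p$ is maximal exactly when $p$ is. Both assertions follow by induction on the size of the range of $f$.

(ii) We argue by induction on $|P|$. Let $\sigma$ be given, with enumeration $p_1,\dots,p_n$. List $Q$ by enumerating $f^{-1}(p_1)$, then $f^{-1}(p_2)$, and so on. This is an enumeration since $f$ is monotone. Choose $\tau_{\hat p}$ with image $\sigma_p$ by the inductive assumption, and choose the remaining $\tau_q$ arbitrarily.

(iii) Take the disjoint union of the objects, enumerate the summands one after another, and keep the nested orders on the sets $U_p$. To map the union to a summand, use the identity on that summand and send everything else to its first point, which is maximal.
\end{proof}

\subsection{Examples---nested orders}

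{\bf 1.} A nested order on an antichain is a linear order. The morphisms between antichains are the rigid surjections of the Graham--Rothschild theorem.

\smallskip

{\bf 2.} A chain has exactly one nested order.

\smallskip

{\bf 3.} Let $V=\{o,a,b\}$, where $o$ lies below the incomparable points $a$ and $b$. It has four nested orders, since $a$ and $b$ are ordered once in $V$ and once in $U_o$. One cannot insist that the two orders agree. Indeed, add an isolated point $x$ to $V$, use the enumeration $x,a,b,o$, and list $U_o$ as $a,b$. The map fixing $V$ and sending $x$ to $b$ produces the enumeration $b,a,o$, while $U_o$ is still listed as $a,b$.

\subsection{Formulation of condition (P)}

An object $\bP$ has the {\bf Ramsey property} if, for each $\bQ$ and $r$, there is $\bR$ such that every $r$-coloring of $\hom(\bR,\bP)$ is constant on $\hom(\bQ,\bP)\circ g$, for some $g\in\hom(\bR,\bQ)$.

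Let $\bP$ have enumeration $p_1,\dots,p_n$ with $n\geq 1$. For $f\in\hom(\bQ,\bP)$ and $i\in[n]$, the {\bf truncation} $\partial_i f$ is the restriction of $f$ to the initial segment of $Q$ ending with $\hat p_i$. It is an open surjection onto $P_i$. We also put $\partial_{n+1}f=f$. The following is the form of condition (P) from \cite{Sol2} that we need.

\begin{definition}
Let $i\in[n]$. We say that $\bP$ {\bf satisfies {\rm (P)} at} $i$ if, for each $\bQ$ and $r$, there is $\bR$ with the following property. Whenever $\chi$ is an $r$-coloring of $\hom(\bR,\bP)$ such that $\chi(h)$ depends only on $\partial_{i+1}h$, there is $g\in\hom(\bR,\bQ)$ such that, for $f\in\hom(\bQ,\bP)$, the color $\chi(fg)$ depends only on $\partial_i f$.
\end{definition}

\section{Composition and lifting}

\subsection{Composition}

The next proposition plays the role of the composition theorem of \cite{Sol2}.

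\begin{proposition}\label{P:comp}
If $\bP$ has $n\geq 1$ points and satisfies {\rm (P)} at each $i\in[n]$, then $\bP$ has the Ramsey property.
\end{proposition}

\begin{proof}
Fix $\bQ$ and $r$. Let $\bR_0=\bQ$, and let $\bR_i$ witness (P) at $i$ for $\bR_{i-1}$ and $r$. Let $\chi$ be an $r$-coloring of $\hom(\bR_n,\bP)$. Trivially, $\chi(h)$ depends only on $\partial_{n+1}h$. For $i=n,\dots,1$ in turn, we get $g_i\in\hom(\bR_i,\bR_{i-1})$ such that, for $f\in\hom(\bR_{i-1},\bP)$, the color $\chi(fg_i\cdots g_n)$ depends only on $\partial_i f$. Every morphism $f\colon\bQ\to\bP$ sends the first point of $Q$ to $p_1$, so $\partial_1 f$ does not depend on $f$. Thus, $g=g_1\cdots g_n$ works.
\end{proof}

\subsection{Lifting}

For a non-empty poset $F$, let $F^+$ be $F$ with a new least point, called the {\bf root}. Posets of this form are {\bf cones}. An open surjection $s\colon E\to F$ extends to an open surjection $s^+\colon E^+\to F^+$ sending the root to the root. We call $s^+$ a {\bf cone map}. The next lemma is a version of the usual amalgamation by fiber products, arranged so that the root has only one preimage.

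\begin{lemma}\label{L:lift}
Let $T$ be a cone, and let $\phi\colon Q\to P$ be an open surjection. There are a cone $T'$ and a cone map $s\colon T'\to T$ such that, for each open map $a\colon T\to P$, there is an open map $b\colon T'\to Q$ with $\phi b = as$.
\end{lemma}

\begin{proof}
Let $o$ be the root of $T$. For each open $a\colon T\to P$, choose a point $q_a$ that is maximal in the set $\phi^{-1}(a(o))$. Let
\[
T'=\{ (x,(z_a)_a) \mid x\in T,\hbox{ and } z_a\geq q_a,\ \phi(z_a)=a(x) \hbox{ for all } a\},
\]
ordered coordinatewise, and let $s$ be the projection to $T$. The point $(o,(q_a)_a)$ is least in $T'$. By maximality of the points $q_a$, it is the only preimage of $o$.

Let $(x,(z_a)_a)\in T'$ and $x'\geq x$. Since $\phi$ is open, for each $a$, there is $z_a'\geq z_a$ with $\phi(z_a')=a(x')$. So $s$ is open. It is therefore onto $\up o=T$, and it is a cone map.

Given $a$, let $b$ be the projection to the coordinate $z_a$. Then $b$ is monotone and $\phi b=as$. Let $(x,(z_{a'})_{a'})\in T'$ and $z\geq z_a$. Since $a$ is open, there is $x'\geq x$ with $a(x')=\phi(z)$. Raising the other coordinates as above, we find a larger point of $T'$ that $b$ sends to $z$. So $b$ is open.
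\end{proof}

\section{Proving condition (P)}

\subsection{Schemes}

Let $x$ be a variable. An {\bf $M$-scheme} over an alphabet $\Sigma$ is a sequence $W=(W_0,W_1,\dots,W_M)$, where $W_0$ is a possibly empty word over $\Sigma$, and $W_1,\dots,W_M$ are words over $\Sigma\cup\{x\}$ that begin with $x$. Its {\bf length} is the sum of the lengths of these words. For a word $a=a_1\cdots a_l$ with $0\leq l\leq M$, put
\[
W[a]= W_0\,W_1(a_1)\cdots W_l(a_l),
\]
where $W_k(a_k)$ is obtained by substituting $a_k$ for $x$.

If $V$ is an $M'$-scheme of length at most $M$, we form an $M'$-scheme $W*V$ by substituting the consecutive symbols of $V_0V_1\cdots V_{M'}$ into $W_1,W_2,\dots$ and grouping the resulting words so that
\[
(W*V)[a]=W[V[a]].
\]
The length of $W*V$ is at most that of $W$.

We use the finite form of the Carlson--Simpson lemma, which follows by compactness from the infinite form in \cite{CS}; see also \cite{DK}.

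\begin{lemma}[Carlson--Simpson]\label{L:cs}
For all positive integers $k,M',r$, there is $M$ with the following property. If $1\leq|\Sigma|\leq k$, then, for each $r$-coloring of the words over $\Sigma$ of length at most $M$, there is an $M'$-scheme $V$ over $\Sigma$ of length at most $M$ such that all the words $V[a]$, with $a$ a word over $\Sigma$ of length at most $M'$, have the same color.
\end{lemma}

\subsection{The inductive step}

\begin{theorem}\label{T:step}
Let $\bP$ have $n\geq1$ points. If $\bU_p$ has the Ramsey property for each non-maximal $p\in P$, then $\bP$ satisfies {\rm (P)} at each $i\in[n]$.
\end{theorem}

\begin{proof}
Fix $i$, $r$, and $\bQ$ with enumeration $q_1,\dots,q_m$. We can assume that $\hom(\bQ,\bP)$ is not empty. Let
\[
\phi_1,\dots,\phi_L
\]
list the maps $\partial_i f$, for $f\in\hom(\bQ,\bP)$, in order of non-decreasing size of their domains. Each $\phi_e$ is an open surjection from some $Q_j$ onto $P_i$. The rest of the proof has four parts.

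\smallskip

\noindent{\em The letters.}
By Lemma~\ref{L:bas}(iii), there is a non-empty $\bF$ with a morphism to $\bU_q$ for each non-maximal $q\in Q$. Starting from $T_L=F^+$, construct cone maps
\[
T_0\to T_1\to\cdots\to T_L,
\]
where $T_{e-1}\to T_e$ is given by Lemma~\ref{L:lift} applied to $T_e$ and $\phi_e$. Write $T_0=E^+$. By Lemma~\ref{L:bas}(ii), we can put a nested order on $E$ for which the map $E\to F$ is a morphism $\bE\to\bF$.

A {\bf letter} is an open map from $T_0$ to $Q$ or to $P$. It has {\bf level} $e$ if it is the composition of $T_0\to T_e$ with an open map defined on $T_e$. A letter of level $e$ also has every smaller level. Let $\Sigma_e$ be the set of letters of level $e$ with values in $P_i$. Then $\Sigma_0\supseteq\cdots\supseteq\Sigma_L$, and these sets contain the constant letter $p_1$. By construction, for $e\in[L]$,
\begin{equation}\label{E:lift}
\hbox{each $a\in\Sigma_e$ equals $\phi_e b$ for a letter $b\colon T_0\to{\rm dom}(\phi_e)$ of level $e-1$.}
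\end{equation}

We say that a letter {\bf introduces} a point $y$ of $Q$ or of $P$ if
\begin{enumerate}
\item[---] $y$ is maximal and the letter is constantly equal to $y$, or

\item[---] $y$ is not maximal, and the letter sends the root to $y$ and restricts to a morphism $\bE\to\bU_y$.
\end{enumerate}
By the choice of $\bF$, each $q\in Q$ is introduced by a letter $\mu_q$ of level $L$. Its range is $\up q$. From the definition of morphisms, for $f\in\hom(\bQ,\bP)$,
\begin{equation}\label{E:intro}
\hbox{if $q$ is the first $f$-preimage of $p$, then $f\mu_q$ introduces $p$.}
\end{equation}

\smallskip

\noindent{\em The object $\bR$.}
Let $N$ be a number, specified below, that depends only on $m$, $L$, $|\Sigma_0|$, $r$, and the domains of the maps $\phi_e$. We define objects $\bE_l$ for $l\in[N]$. If $i<n$ and $p_{i+1}$ is not maximal, let $\bE_l$ witness the Ramsey property of $\bU_{p_{i+1}}$ for $\bE$ and $r^{|\Sigma_0|^{l-1}}$ colors. Otherwise, let $\bE_l=\bE$.

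Let $R$ be the disjoint union of the cones $E_1^+,\dots,E_N^+$. Enumerate it by listing $E_1$ as in $\bE_1$, then the first root, then $E_2$ as in $\bE_2$, then the second root, and so on. The nested order attached to the $l$-th root is that of $\bE_l$, and the other points keep the nested orders they have in the objects $\bE_l$. This defines $\bR$.

Let $\chi$ be an $r$-coloring of $\hom(\bR,\bP)$ that depends only on $\partial_{i+1}$. Once morphisms $\gamma_l\colon\bE_l\to\bE$ are chosen, each word $w=a_1\cdots a_l$ of letters with a common codomain gives an open map $\overline w$ on the first $l$ cones of $R$, equal to $a_k\gamma_k^+$ on $E_k^+$.

\begin{claim}
There are morphisms $\gamma_l\colon\bE_l\to\bE$, for $l\in[N]$, and an $r$-coloring $c$ of the words over $\Sigma_0$ of length at most $N$ with the following property. Let $u$ be a word of length $N$ with $\overline u\in\hom(\bR,\bP)$, and let $w$ be an initial part of $u$ that is a word over $\Sigma_0$. Then
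\[
\chi(\overline u)=c(w),
\]
provided that one of the following holds:
\begin{enumerate}
\item[(a)] $i<n$ and the letter of $u$ following $w$ introduces $p_{i+1}$;

\item[(b)] $i=n$ and all the letters of $u$ following $w$ are constantly equal to $p_1$.
\end{enumerate}
\end{claim}

\noindent{\em Proof of Claim.}
If $i=n$, then $w$ determines $u$. If $i<n$ and $p_{i+1}$ is maximal, then $w$ determines $\partial_{i+1}\overline u$, which is $\overline w$ extended by sending the next point of $R$ to $p_{i+1}$. In these two cases, we take each $\gamma_l$ to be the identity, and $c$ exists.

Assume that $i<n$ and $p=p_{i+1}$ is not maximal. Suppose that $\gamma_1,\dots,\gamma_{l-1}$ have been chosen. For $w\in\Sigma_0^{l-1}$ and $v\in\hom(\bE_l,\bU_p)$, extend $\overline w$ to the $l$-th cone by using $v$ on $E_l$ and sending the root to $p$. Let $\chi_w(v)$ be the common color of all $h\in\hom(\bR,\bP)$ for which $\partial_{i+1}h$ is this extension. If there is no such $h$, let $\chi_w(v)$ be any color. By the choice of $\bE_l$, there is $\gamma_l\in\hom(\bE_l,\bE)$ such that the coloring
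\[
v\mapsto \big(\chi_w(v)\big)_{w\in\Sigma_0^{l-1}}
\]
is constant on $\hom(\bE,\bU_p)\circ\gamma_l$. Let $c(w)$ be the value of $\chi_w$ on this set. Words of length $N$ are colored arbitrarily. In case (a), with $w$ of length $l-1$, the first $\overline u$-preimage of $p$ is the $l$-th root, and $\overline u\res E_l$ lies in $\hom(\bE,\bU_p)\circ\gamma_l$. The claim follows.

\smallskip

\noindent{\em The morphism $g$.}
We modify a scheme $W$ whose constant symbols are letters with values in $Q$. We start with the $N$-scheme in which $W_0$ is empty and $W_l=x$ for $l\in[N]$. For $j=1,\dots,m$ in turn, we perform operation $({\rm A}_j)$, and then the operations $({\rm B}_e)$ for all $e$ with ${\rm dom}(\phi_e)=Q_j$, in increasing order of $e$. Throughout stage $j$, all the letters in $W$ will have values in $Q_j$. Let $W$ denote the current $M$-scheme.
\begin{enumerate}
\item[$({\rm A}_j)$] Replace $W$ by the $(M-1)$-scheme $\big(W_0W_1(\mu_{q_j}),W_2,\dots,W_M\big)$.

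\item[$({\rm B}_e)$] Let $\phi_eW$ be the scheme over $\Sigma_0$ obtained by composing each letter in $W$ with $\phi_e$. Apply Lemma~\ref{L:cs} to the coloring $a\mapsto c\big((\phi_eW)[a]\big)$ of words over $\Sigma_e$. We get an $M'$-scheme $V$ over $\Sigma_e$ and a color $c_e$. By \eqref{E:lift}, there is a scheme $\widetilde V$ with $\phi_e\widetilde V=V$ whose letters have level $e-1$. Replace $W$ by $W^e=W*\widetilde V$.
\end{enumerate}
Going backwards through these $m+L$ operations, we choose the successive values of $M$, and finally $N$, so that all the operations can be performed and we end with a $1$-scheme. This choice involves only the data on which $N$ was allowed to depend.

Since $\phi_eW^e=(\phi_eW)*V$, we have
\begin{equation}\label{E:mono}
c\big((\phi_eW^e)[a]\big)=c_e,
\end{equation}
for all words $a$ over $\Sigma_e$ of length at most $M'$.

No operation increases the length of the scheme, and each of them extends the word $W_0$, possibly by nothing. Let $u$ be the final word $W_0$, padded to length $N$ with the constant letter $q_1$. Put
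\[
g=\overline u\colon R\to Q.
\]
For $j\in[m]$, let $u_j$ be the word $W_0$ just before operation $({\rm A}_j)$, and let $u_{m+1}$ be the final word $W_0$. Then $u_j$ is an initial part of $u$, and its letters have values in $Q_{j-1}$. For $j\leq m$, it is followed in $u$ by $\mu_{q_j}$, because $W_1$ begins with $x$. So the first $g$-preimage of $q_j$ lies in the cone corresponding to this occurrence of $\mu_{q_j}$, and these cones come in increasing order of $j$. If $q_j$ is not maximal, this preimage is the root of the cone, and the restriction of $g$ to the rest of the cone is a morphism onto $\bU_{q_j}$. Thus, $g\in\hom(\bR,\bQ)$.

\smallskip

\noindent{\em The conclusion.}
Let $f\in\hom(\bQ,\bP)$, and let $\partial_i f=\phi_e$. We show that $\chi(fg)=c_e$, which will finish the proof. If $i<n$, let $q_j$ be the first $f$-preimage of $p_{i+1}$. If $i=n$, let $j=m+1$. In both cases,
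\[
{\rm dom}(\phi_e)\subseteq Q_{j-1}\;\hbox{ and }\; f(Q_{j-1})=P_i.
\]
We apply $f$ to words letter by letter. Then $fg=\overline{fu}$, and $fu_j$ is a word over $\Sigma_0$. By the claim, together with \eqref{E:intro} if $i<n$ and with $f(q_1)=p_1$ if $i=n$,
\[
\chi(fg)=c(fu_j).
\]

Operation $({\rm B}_e)$ was performed at a stage preceding $j$. Hence $u_j=W^e[b]$ for a word $b$ made of letters inserted after $({\rm B}_e)$ and before stage $j$. These letters have values in $Q_{j-1}$. Each of them is either some $\mu_q$, which has level $L$, or a letter of level $e'-1$ inserted by $({\rm B}_{e'})$ with $e'>e$. So all of them have level $e$, and $fb$ is a word over $\Sigma_e$. The letters of $W^e$ have values in ${\rm dom}(\phi_e)$, where $f$ agrees with $\phi_e$. Therefore, by \eqref{E:mono},
\[
c(fu_j)=c\big((\phi_eW^e)[fb]\big)=c_e. \qedhere
\]
\end{proof}

We obtain the dual Ramsey theorem for open maps.

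\begin{theorem}\label{T:ram}
Every poset with a nested order has the Ramsey property.
\end{theorem}

\begin{proof}
This is trivial for the empty poset. Since $|U_p|<|P|$, the general case follows by induction on $|P|$ from Theorem~\ref{T:step} and Proposition~\ref{P:comp}.
\end{proof}

\section{Ramsey degrees and dynamics}

\subsection{Unavoidable nested orders}

By Lemma~\ref{L:bas}(i), nested orders that are not normal can be avoided. We show that the normal ones cannot.

\begin{definition}
A poset $Q$ is {\bf rich} for $P$ if, for each nested order $\tau$ on $Q$ and each normal nested order $\sigma$ on $P$, there is an open surjection $f\colon Q\to P$ with $f_*\tau=\sigma$.
\end{definition}

If $Q$ is rich for $P$, then so is every poset with an open surjection onto $Q$.

\begin{proposition}\label{P:rich}
For each non-empty poset $P$, some poset is rich for $P$.
\end{proposition}

\begin{proof}
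We view a tree as a poset whose root is its least point. The {\bf depth} of a node of a complete $D$-ary tree is its distance from the leaves above it, and the depth of the tree is that of its root. Let $F_D$ be the disjoint union of $D$ complete $D$-ary trees of depth $D-1$.

Every poset $Z$ with $1\leq|Z|\leq D$ is an open image of $F_D$, by the standard unravelling. Namely, map the roots onto $Z$. If a node is sent to a non-maximal $z$, map its immediate successors onto $U_z$. If it is sent to a maximal $z$, send its immediate successors to $z$. The leaves are then sent to maximal points, and openness follows by induction on depth.

We now argue by induction on $n=|P|$. By the inductive assumption and the previous paragraph, there is $D\geq1$ such that $F_D$ is rich for $U_p$, for each non-maximal $p\in P$. Let $Q$ be the disjoint union of $n$ complete $D$-ary trees of depth $nD$. Fix a nested order $\tau$ on $Q$ and a normal nested order $\sigma$ on $P$. Let $p_1,\dots,p_n$ be the enumeration of $P$, with $p_1,\dots,p_k$ being the maximal points.

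Order the $n$ trees according to their first points in $\tau$. For $l\in[k]$, let $f$ be constantly equal to $p_l$ on the $l$-th tree. Then, for $i=1,\dots,n-k$, let $x_i$ be the first node of depth $iD$ in the trees not used so far, and put $p=p_{k+i}$. We define $f$ on the tree containing $x_i$.

Collapse $\up y$ to a point for each $y\in U_{x_i}$ of depth $(i-1)D$. This gives an open surjection $U_{x_i}\to F_D$. By richness of $F_D$, we can compose it with an open surjection $F_D\to U_p$ to get a morphism $(U_{x_i},\tau_{x_i})\to(U_p,\sigma_p)$. Let $f$ be this morphism on $U_{x_i}$. Send $x_i$ and the nodes below it to $p$, and send the other nodes of this tree to one fixed maximal point above $p$. These other nodes form an upset, so $f$ is open on the tree. It has two further properties there:
\begin{enumerate}
\item[---] its range is $\up p_{k+i}$, which is included in $P_{k+i}$;

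\item[---] it takes non-maximal values only at nodes of depth greater than $(i-1)D$.
\end{enumerate}

This defines an open surjection $f\colon Q\to P$. For $l\in[k]$, the first preimage of $p_l$ is the first point of the $l$-th tree. These points come in the right order, and they precede all the points of the remaining trees. In a tree used after that of $x_i$, each node of depth at least $iD$ comes after $x_i$. Indeed, it is equal to or below a node of depth exactly $iD$, and that node comes after $x_i$. So $x_1,x_2,\dots$ come in this order and, by the two properties above, $x_i$ is the first preimage of $p_{k+i}$. Thus, $f_*\tau=\sigma$.
\end{proof}

\subsection{Computing Ramsey degrees}

\begin{theorem}\label{T:deg}
For each non-empty poset $P$, we have ${\rm rd}(H(P))=t(P)$.
\end{theorem}

\begin{proof}
We use duality to replace embeddings by open surjections. Let $\sigma_1,\dots,\sigma_t$, where $t=t(P)$, be the normal nested orders on $P$.

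Fix a non-empty poset $Q$ and $r$, and let $\tau$ be a normal nested order on $Q$. Put $\bR_0=(Q,\tau)$. By Theorem~\ref{T:ram}, there are objects $\bR_l$, for $l\in[t]$, such that $\bR_l$ witnesses the Ramsey property of $(P,\sigma_l)$ for $\bR_{l-1}$ and $r$. Let $\chi$ be an $r$-coloring of the open surjections $R_t\to P$. Using the witnesses for $l=t,\dots,1$, we get $g\in\hom(\bR_t,\bR_0)$ such that $\chi$ is constant on $\hom(\bR_0,(P,\sigma_l))\circ g$ for each $l$. By Lemma~\ref{L:bas}(i), each open surjection $Q\to P$ lies in one of the sets $\hom(\bR_0,(P,\sigma_l))$. So ${\rm rd}(H(P))\leq t$.

For the opposite inequality, let $Q$ be rich for $P$. Given any $R$, fix a normal nested order $\rho$ on $R$ and color each open surjection $h\colon R\to P$ by $h_*\rho$. For each open surjection $g\colon R\to Q$, the colors $(fg)_*\rho=f_*(g_*\rho)$ take all $t$ values.
\end{proof}

In particular, normal nested orders by themselves give a Ramsey expansion.

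\begin{corollary}
If $\bP$ and $\bQ$ carry normal nested orders, then the witness $\bR$ for the Ramsey property can be chosen to carry a normal nested order.
\end{corollary}

\begin{proof}
We can assume that $P$ and $Q$ are not empty. By Proposition~\ref{P:rich} and Lemma~\ref{L:bas}(iii), there is $Q'$ that is rich for both of them. Let $R$ witness ${\rm rd}(H(P))\leq t(P)$ for $Q'$ and $r\cdot t(P)$ colors, and let $\bR=(R,\rho)$ with $\rho$ normal. Extend a given $r$-coloring $\chi$ of $\hom(\bR,\bP)$ to all open surjections $h\colon R\to P$, and color $h$ by $(h_*\rho,\chi(h))$. There is an open surjection $g'\colon R\to Q'$ for which the maps $fg'$ get at most $t(P)$ such pairs. All $t(P)$ first coordinates occur among these pairs, so the first coordinate determines the second. Now compose $g'$ with a morphism $(Q',g'_*\rho)\to\bQ$.
\end{proof}

\subsection{Example---Ramsey objects}

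A finite Heyting algebra $A$ is a {\bf Ramsey object} if, for each finite $B$ and each $r$, there is a finite $C$ such that, for every $r$-coloring of the subalgebras of $C$ isomorphic to $A$, some copy of $B$ in $C$ has all its copies of $A$ of one color. This is equivalent to ${\rm rd}(A)=|{\rm Aut}(A)|$; see \cite{Zuc}.

\begin{corollary}
The algebra $H(P)$ is a Ramsey object if and only if $P$ consists of an antichain placed below a possibly empty chain.
\end{corollary}

\begin{proof}
If $P$ has this form and the antichain has $k$ points, then $t(P)=k!=|{\rm Aut}(P)|$.

Conversely, assume that $t(P)=|{\rm Aut}(P)|$. The group ${\rm Aut}(P)$ acts freely on the $e(P)$ enumerations that list the maximal points first. By \eqref{E:t}, this action is transitive and $t(U_p)=1$ for each $p$. The latter condition forces each $U_p$ to be a chain. Let $x$ and $y$ be incomparable points that are both maximal or both non-maximal. They are adjacent in one of the enumerations above, and exchanging them gives another one. So their transposition is an automorphism. Any $z<x$ would then lie below $y$, which is impossible as $U_z$ is a chain. Thus, $x$ and, by symmetry, $y$ are minimal.

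It follows that $P$ is an antichain if it has two or more maximal points. Otherwise, $P$ has a largest point, and any two incomparable points are minimal. So $P$ has the required form.
\end{proof}

\subsection{Example---doubly exponential degrees}

Let $V_0$ be the antichain with two points, and let $V_{n+1}=V_n^+$. Then $e(V_{n+1})=e(V_n)$, so \eqref{E:t} gives $t(V_{n+1})=t(V_n)^2$. By Theorem~\ref{T:deg},
\begin{equation}\label{E:dexp}
|H(V_n)|=n+4\;\hbox{ and }\; {\rm rd}(H(V_n))=2^{2^n}.
\end{equation}

\begin{theorem}\label{T:nofin}
Let $\mathcal K$ be a class of finite Heyting algebras equipped with additional relations from a fixed finite relational language. Assume that $\mathcal K$ is closed under isomorphisms and substructures, and that each finite Heyting algebra embeds into the underlying algebra of a member of $\mathcal K$. Then $\mathcal K$ does not have the Ramsey property, either for colorings of substructures or for colorings of embeddings.
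\end{theorem}

\begin{proof}
The property for embeddings implies the one for substructures, so assume that $\mathcal K$ has the latter. There is a constant $d$ such that each finite Heyting algebra $A$ has at most $2^{d|A|^d}$ expansions to the given language.

Fix $A$, $B$, and $r$. We can assume that $B$ underlies some $B^*\in{\mathcal K}$. Apply the Ramsey property with $2^r$ colors successively, once for each expansion of $A$ in $\mathcal K$, starting from $B^*$. Let $C^*$ be the result, with underlying algebra $C$. Given an $r$-coloring of ${\rm Emb}(A,C)$, assign to each copy of $A$ in $C$ the set of colors of the embeddings onto that copy. This set has at most $|A|!$ elements. There is a copy of $B^*$ in $C^*$ within which this set depends only on the isomorphism type of the induced expansion. Hence
\[
{\rm rd}(A)\leq |A|!\; 2^{d|A|^d},
\]
which contradicts \eqref{E:dexp} for large $n$.
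\end{proof}

\subsection{The universal minimal flow}

Recall that $\mathbb L$ is the countable, locally finite Heyting algebra that contains a copy of each finite Heyting algebra and in which each isomorphism between finite subalgebras extends to an automorphism. Let $G={\rm Aut}({\mathbb L})$, with the topology of pointwise convergence.

For a finite subalgebra $A$ of $\mathbb L$, let $P_A$ be its poset of prime filters, so that $A\cong H(P_A)$. An embedding $\iota\colon A\to B$ is dual to an open surjection $\check\iota\colon P_B\to P_A$. Let $X$ be the set of all families $x=(x_A)_A$ such that
\begin{enumerate}
\item[---] $x_A$ is a normal nested order on $P_A$, and

\item[---] $\check\iota_*x_B=x_A$ for each inclusion $\iota\colon A\to B$.
\end{enumerate}
As an inverse limit of a countable directed system of non-empty finite sets, $X$ is a non-empty compact metrizable space. For $x\in X$ and an embedding $\iota\colon A\to{\mathbb L}$, put $x(\iota)=\check\iota_*x_B$, where $\iota$ is viewed as a map into any finite subalgebra $B\supseteq\iota(A)$. The formula
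\[
(g^{-1}x)_A=x(g\res A)
\]
defines a continuous action of $G$ on $X$.

The passage from Ramsey degrees to the next theorem follows \cite{KPT}, \cite{NVT}, and \cite{Zuc}. We include the short argument.

\begin{theorem}\label{T:umf}
The flow $X$ is the universal minimal flow of ${\rm Aut}({\mathbb L})$. In particular, this flow is metrizable.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be finite subalgebras with $P_B$ rich for $P_A$. For each $x\in X$, the nested orders $x(\iota)$, with $\iota\in{\rm Emb}(A,B)$, are all the normal nested orders on $P_A$. Each such $\iota$ extends to an element of $G$. So, by Proposition~\ref{P:rich}, every orbit is dense, and $X$ is minimal.

Let $Y$ be a $G$-flow, and let $Z$ be a minimal subflow of $X\times Y$. Then $Z$ projects onto $X$. We show that this projection is injective, which makes $Z$ the graph of a continuous equivariant map $X\to Y$.

Fix $(x,y)\in Z$, a continuous function $\xi\colon Y\to[0,1]$, and $\epsilon>0$. There is a finite subalgebra $A$ such that $|\xi(hy')-\xi(y')|<\epsilon$ for all $y'\in Y$ and all $h\in G$ fixing $A$ pointwise. So there are a finite set $S\subseteq[0,1]$ and a function $\chi\colon{\rm Emb}(A,{\mathbb L})\to S$ with
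\[
|\xi(g^{-1}y)-\chi(g\res A)|\leq2\epsilon,\;\hbox{ for all } g\in G.
\]
For a function $\psi$ from the set of normal nested orders on $P_A$ to $S$, consider the closed set
\[
Z_\psi=\{(x',y')\in Z\mid |\xi(y')-\psi(x'_A)|\leq2\epsilon\}.
\]

Let $K\subseteq G$ be finite. Choose a finite subalgebra $B$ that contains $g(A)$ for all $g\in K$ and such that $P_B$ is rich for $P_A$. By Theorem~\ref{T:deg}, there is $k\in G$ such that the coloring $\iota\mapsto(x(\iota),\chi(\iota))$ takes at most $t(P_A)$ values on $k\circ{\rm Emb}(A,B)$. By richness, its first coordinate already takes $t(P_A)$ values there. So there is $\psi$ with $\chi(\iota)=\psi(x(\iota))$ on this set. It follows that
\[
k^{-1}(x,y)\in\bigcap_{g\in K} gZ_\psi.
\]
There are only finitely many functions $\psi$, so one of them makes this intersection non-empty for all finite $K$. For that $\psi$, the closed invariant set $\bigcap_{g\in G}gZ_\psi$ is not empty, and minimality gives $Z_\psi=Z$.

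Thus, if $(x',y_1)$ and $(x',y_2)$ belong to $Z$, then $|\xi(y_1)-\xi(y_2)|\leq4\epsilon$. As $\xi$ and $\epsilon$ were arbitrary, $y_1=y_2$.
\end{proof}

\end{document}
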